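\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dd}{\partial}
\newcommand{\ld}{\lambda}
\newcommand{\og}{\omega}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of stability for the relativistic Schr\"odinger equation with partial boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Senapati's stability theorem for the time-dependent potentials of the relativistic Schr\"odinger equation in three or more space dimensions, with Neumann data on slightly more than half of the boundary. The proof rests on two energy identities and Lagrange interpolation. It also removes one logarithm from each estimate, giving log stability for the vector potential (modulo gauge) and log-log stability for the scalar potential.
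\end{abstract}

\section{Introduction and statement of the main result}

Fix $T>0$ and a bounded domain $\Omega\subset\R^n$, $n\ge3$, with smooth boundary $\Gamma$ and outer unit normal $\nu$. Write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$ and $\Omega_T=\{T\}\times\Omega$. To a real vector potential $\A=(A_0,\dots,A_n)\in C_c^\infty(Q)^{n+1}$ and a scalar potential $q\in L^\infty(Q)$ we associate the operator
\[
\Lc_{\A,q}=(\dd_t+A_0)^2-\sum_{k=1}^n(\dd_{x_k}+A_k)^2+q
\]
and the initial boundary value problem
\begin{equation}\label{ibvp}
\Lc_{\A,q}u=F\ \text{ in }Q,\qquad (u|_{t=0},\dd_tu|_{t=0},u|_\Sigma)=(g_0,g_1,f).
\end{equation}
We use the standard well-posedness theorem \cite{LLT,KKL}. If $F\in L^2(Q)$ and $(g_0,g_1,f)\in H^1(\Omega)\times L^2(\Omega)\times H^1(\Sigma)$ satisfies $g_0|_\Gamma=f|_{t=0}$, then \eqref{ibvp} has a unique solution $u\in C([0,T];H^1(\Omega))\cap C^1([0,T];L^2(\Omega))$. Moreover $\dd_\nu u\in L^2(\Sigma)$, and $u$ and $\dd_\nu u$ depend continuously on $(F,g_0,g_1,f)$ in these spaces.

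The measurements are determined by a fixed direction $\og_0\in\mathbb S^{n-1}$ and a fixed $\epsilon>0$. Put
\[
\Sigma_0=(0,T)\times\{x\in\Gamma:\ \nu(x)\cdot\og_0<\epsilon/2\}.
\]
The input-output operator is
\[
\Lambda(g_0,g_1,f)=\big(\dd_\nu u|_{\Sigma_0},\,u(T,\cdot)\big)\in L^2(\Sigma_0)\times H^1(\Omega),
\]
where $u$ solves \eqref{ibvp} with $F=0$. The operator norm between the spaces just named is written $\|\cdot\|_*$. For $C_0,\alpha>0$, let $\mathcal M(C_0,\alpha)$ consist of the pairs $(\A,q)$ as above for which both $\A$ and $q$ have norm at most $C_0$ in $H^{\frac{n+1}2+\alpha}(Q)$. Set
\[
\gamma=\min(\alpha,1/2),\qquad \mu=\frac{\gamma}{2\gamma+n+3},\qquad \dv_{(t,x)}\A=\dd_tA_0+\sum_{k=1}^n\dd_{x_k}A_k .
\]

\begin{theorem}\label{main}
Let $(\A_1,q_1),(\A_2,q_2)\in\mathcal M(C_0,\alpha)$ have input-output operators $\Lambda_1,\Lambda_2$, and suppose that $\dv_{(t,x)}\A_1=\dv_{(t,x)}\A_2$. If $0<\delta<1/e$ and $\|\Lambda_1-\Lambda_2\|_*\le\delta$, then
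\begin{align}
\|\A_2-\A_1\|_{L^\infty(Q)}&\le C\,|\log\delta|^{-\mu},\label{mainA}\\
\|q_2-q_1\|_{L^\infty(Q)}&\le C\,\big(\log|\log\delta|\big)^{-\mu}.\label{mainq}
\end{align}
The constant $C$ depends only on $C_0,\alpha,Q$ and the fixed $\epsilon,\og_0$.
\end{theorem}

This contains the main theorem of Senapati \cite{Sen}. With $\kappa=\|\Lambda_1-\Lambda_2\|_*$ and the additional hypothesis $T>\operatorname{diam}\Omega$, that theorem gives positive exponents such that
\begin{align*}
\|\A_2-\A_1\|_{L^\infty(Q)}&\le C\Big(\kappa^{\mu_1}+\big|\log|\log\kappa|\big|^{-\mu_2}\Big),\\
\|q_2-q_1\|_{L^\infty(Q)}&\le C\Big(\kappa^{\alpha_1}+\Big|\log\big|\log|\log\kappa|\big|\Big|^{-\alpha_2}\Big).
\end{align*}
We recover it with all four exponents equal to $\mu$. For $0<\kappa\le\exp(-e^e)$, take $\delta=\kappa$ and use $|\log\kappa|\ge\log|\log\kappa|\ge\log\log|\log\kappa|\ge1$. For larger $\kappa$, the a priori bounds make the left sides at most $C\kappa^\mu$. For $\kappa=0$, let $\delta\to0$.

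We now recall the earlier work. Rakesh and Symes \cite{RaSy} determined a time-independent potential in the wave equation by geometric optics. Stefanov \cite{St} and Ramm and Sj\"ostrand \cite{RaSj} treated time-dependent potentials through the light ray transform. Salazar \cite{Sal1,Sal2} added vector potentials and obtained log and log-log estimates from data on the whole lateral boundary; see also Bellassoued and Ben A\"icha \cite{BB}. The approach to partial data by Carleman estimates with a linear weight comes from Bukhgeim and Uhlmann \cite{BU}. It was made quantitative by Heck and Wang \cite{HW} and adapted to waves by Bellassoued, Jellali and Yamamoto \cite{BJY} and Kian \cite{K1,K2}. Krishnan and Vashisth \cite{KV} proved uniqueness for $\Lc_{\A,q}$, and \cite{Sen} proved stability. Kumar, Kumar and Sarkar \cite{KKS} recently extended \cite{Sen} to coupled systems, with the same method and the same moduli of continuity. These two stability proofs use a convexified Carleman estimate, a shifted version of it in negative Sobolev spaces, and solutions constructed from the latter by duality. The proof in \cite{Sen} continues with an approximate identity, determinant computations, and Vessella's theorem on analytic continuation \cite{V}.

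We keep the outline of \cite{K1,K2,KV,Sen}: exponential solutions, Green's formula, the light ray transform, and continuation in frequency. The tools listed above are not needed, for the following reasons.
\begin{itemize}
\item The interior Carleman estimate is the ordinary energy inequality with a weight. It treats all lower order terms by Gronwall's lemma, and one further identity then gives the boundary estimate.
\item The remainder of the growing solution can be taken to solve \eqref{ibvp} with zero data. The decaying solution needs no remainder.
\item Testing against the light ray transform itself bounds its $L^2$ norm directly.
\item It suffices to bound the Fourier transforms on one small ball. This needs the invertibility of a single matrix, and Lagrange interpolation does the rest.
\end{itemize}
The gain of a logarithm comes from Lemma~\ref{data}, where finite speed of propagation replaces the usual loss $e^{C\ld}$ by a power of $\ld$. That lemma adapts the classical fact that a bounded causal operator remains bounded in exponentially weighted $L^2$ spaces. It was also suggested by the delayed plane waves of \cite{RaSa,KRS}. Testing against a function built from the ray transform is a known device in other settings; see for example \cite{KT}. Apart from the basic theory of \eqref{ibvp} and the Sobolev embedding and trace theorems, everything we use is proved below.

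\section{Carleman Estimates and Geometric Optics Solutions}

Throughout, $C$ and $c$ are positive constants with the dependence stated in Theorem~\ref{main}, and $\|\cdot\|$ is the norm of $L^2(Q)$. Potentials are extended by zero outside $Q$. We write $\nabla=\nabla_x$, $\dd=(\dd_t,\nabla)$, $\Box=\dd_t^2-\Delta$ and $\langle Y,Z\rangle=Y_0Z_0-\sum_{k\ge1}Y_kZ_k$, so that
\[
\Lc_{\A,q}u=\Box u+2\langle\A,\dd u\rangle+V_{\A,q}u,\qquad V_{\A,q}=\langle\dd,\A\rangle+\langle\A,\A\rangle+q .
\]
By Sobolev embedding, admissible potentials are uniformly bounded in $C^\gamma(\overline Q)$, $W^{1,n+1}(Q)$ and $H^2(Q)$. In particular $\|V_{\pm\A,q}\|_{L^n(Q)}\le C$. For $\ld\ge1$ and $\og$ in the cap
\[
\Oc=\{\og\in\mathbb S^{n-1}:\ |\og-\og_0|<\epsilon/4\},
\]
we set
\[
\varphi=t+x\cdot\og,\qquad \rho=e^{-\ld\varphi},\qquad \ell=(1,-\og),\qquad D=\dd_t-\og\cdot\nabla .
\]
All estimates are uniform in $\ld$ and $\og$.

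Let $\W$ be the space of $w\in C([0,T];H_0^1(\Omega))\cap C^1([0,T];L^2(\Omega))$ with $w(0)=\dd_tw(0)=0$ and $\Box w\in L^2(Q)$. The solution of $\Box w=G$ with zero data is smooth on $\overline Q$ when $G\in C_c^\infty(Q)$ \cite[\S7.2.3]{E}. Approximating $\Box w$ in $L^2(Q)$ by such $G$ and using well-posedness, we see that the integrated identities below need only be checked for smooth $w$. For $w\in\W$, the observed quantity is
\[
\N(w)=\|\rho\,\dd_\nu w\|_{L^2(\Sigma_0)}+\|\rho\,\nabla w\|_{L^2(\Omega_T)} .
\]
The following theorem is a version of the Carleman estimates of \cite{K2,KV}.

\begin{theorem}[Interior and boundary Carleman estimates]\label{carleman}
Let $(\A,q)\in\mathcal M(C_0,\alpha)$, $w\in\W$ and $F=\Lc_{\A,q}w$. Then
\begin{gather}
\ld\|\rho w\|+\|\rho\,\dd w\|\le C\|\rho F\|,\qquad \|P\rho w\|\le C\|P\|_{L^n(Q)}\|\rho F\|\quad\text{for }P\in L^n(Q),\label{interior}\\
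\|\rho\,\dd_\nu w\|_{L^2(\Sigma)}+\|\rho\,\dd_tw\|_{L^2(\Omega_T)}+\ld\|\rho w\|_{L^2(\Omega_T)}\le C\big(\ld^{-1/2}\|\rho F\|+\N(w)\big).\label{boundary}
\end{gather}
\end{theorem}

\begin{proof}
Let $E(t)=\int_\Omega\rho^2|\dd w|^2\,dx$. At each time, $\int_\Omega\og\cdot\nabla(\rho^2|w|^2)\,dx=0$, which gives
\begin{equation}\label{hardy}
\ld\|\rho w\|_{L^2(\Omega)}\le\|\rho\nabla w\|_{L^2(\Omega)}.
\end{equation}
Hence $\|\nabla(\rho w)\|_{L^2(\Omega)}\le2E^{1/2}$. The embedding $H_0^1(\Omega)\subset L^{2n/(n-2)}(\Omega)$ and the equation then yield
\begin{gather}
\|P\rho w\|_{L^2(\Omega)}\le C\|P\|_{L^n(\Omega)}E^{1/2},\label{sobolev}\\
\|\rho\,\Box w\|_{L^2(\Omega)}\le\|\rho F\|_{L^2(\Omega)}+C\big(1+\|V_{\A,q}\|_{L^n(\Omega)}\big)E^{1/2}.\label{box}
\end{gather}

\emph{The multiplier $\dd_tw$.} Integration by parts in $x$ gives
\[
E'+2\ld\int_\Omega\rho^2|\nabla w-\og\,\dd_tw|^2\,dx=2\operatorname{Re}\int_\Omega\rho^2\,\Box w\,\overline{\dd_tw}\,dx .
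\]
Drop the term containing $\ld$, integrate in time and use \eqref{box}:
\[
E(t)\le\|\rho F\|^2+C\int_0^t\big(1+\|V_{\A,q}(s)\|_{L^n(\Omega)}\big)E(s)\,ds .
\]
By Gronwall's lemma, $\sup E\le C\|\rho F\|^2$. Squaring \eqref{hardy}--\eqref{box} and integrating in time proves \eqref{interior}, and also $\|\rho\,\Box w\|\le C\|\rho F\|$.

\emph{The multiplier $Dw$.} For smooth real $w$ we have $2\,\Box w\,Dw=\dd_tp_0+\dv_x p$, where
\[
p_0=|\nabla w-\og\,\dd_tw|^2,\qquad p=\big((\dd_tw)^2-|\nabla w|^2\big)\og-2(Dw)\nabla w .
\]
Here $p_0+\og\cdot p=2(Dw)^2$. On $\Sigma$ we have $\dd_tw=0$ and $\nabla w=\nu\,\dd_\nu w$, so $p\cdot\nu=(\og\cdot\nu)(\dd_\nu w)^2$. Multiply by $\rho^2$ and integrate over $Q$. Adding the results for the real and imaginary parts of a general $w$, we get
\begin{align*}
\int_{\Omega_T}\rho^2|\nabla w-\og\,\dd_tw|^2+\int_\Sigma\rho^2(\og\cdot\nu)|\dd_\nu w|^2
&=2\operatorname{Re}\int_Q\rho^2\,\Box w\,\overline{Dw}-4\ld\|\rho Dw\|^2\\
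&\le\frac1{4\ld}\|\rho\,\Box w\|^2\le\frac C\ld\|\rho F\|^2 .
\end{align*}
Now $\og\cdot\nu\ge\epsilon/4$ on $\Sigma\setminus\Sigma_0$, while $\og\cdot\nu\ge-1$ on $\Sigma_0$, and $|\dd_tw|\le|\nabla w-\og\,\dd_tw|+|\nabla w|$. This bounds the first two terms in \eqref{boundary}. The third is bounded by \eqref{hardy} at $t=T$.
\end{proof}

\begin{corollary}[Finite speed of propagation]\label{speed}
If $w\in\W$ and $F=\Lc_{\A,q}w$ vanishes on $\{\varphi<s\}$, then so do $w$, $w|_{\Omega_T}$ and $\dd_\nu w|_\Sigma$.
\end{corollary}

\begin{proof}
Multiplying \eqref{interior} by $e^{\ld s}$ gives $\ld\|w\|_{L^2(Q\cap\{\varphi<s\})}\le C\|F\|$. Let $\ld\to\infty$. The assertion on $w|_{\Omega_T}$ follows by continuity in time, and that on $\dd_\nu w$ by Green's formula with test functions supported in $\{\varphi<s\}$.
\end{proof}

\subsection{Construction of Geometric Optics Solutions}

From now on the two pairs of potentials and $\delta$ are as in Theorem~\ref{main}, and $\Lc_i=\Lc_{\A_i,q_i}$. We measure amplitudes in the norm
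\[
\|g\|_X=\|g\|_{L^\infty(Q)}+\|g\|_{W^{1,4}(Q)}+\|g\|_{H^2(Q)} .
\]
By the Leibniz and chain rules, products and exponentials of functions bounded in $X$ are bounded in $X$. Also $\|\Lc_{\pm\A_i,q_i}g\|\le C\|g\|_X$. Define
\[
\Phi_i(t,x)=\int_0^\infty\ell\cdot\A_i(t-s,x+s\og)\,ds,\qquad\text{so that}\quad D\Phi_i=\ell\cdot\A_i .
\]
On $Q$ only $0<s<T$ contributes, so $\Phi_i$ is an integral of translates of $\ell\cdot\A_i$ over a bounded interval. Since $n+1\ge4$, Minkowski's inequality gives $\|\Phi_i\|_X\le C$.

Let $\psi\in C^\infty(\R^n)$ and $\Psi(t,x)=\psi(x+t\og)$, so that $D\Psi=0$. Put
\[
a=e^{-\Phi_2},\qquad b=e^{\Phi_1}\Psi .
\]
For any potentials and any smooth $g$,
\[
\Lc_{\A,q}(e^{\pm\ld\varphi}g)=e^{\pm\ld\varphi}\big(\pm2\ld(D+\ell\cdot\A)g+\Lc_{\A,q}g\big).
\]
Therefore
\begin{equation}\label{go}
\Lc_2(e^{\ld\varphi}a)=e^{\ld\varphi}\Lc_2a,\qquad \Lc_{-\A_1,q_1}(\rho b)=\rho\,\Lc_{-\A_1,q_1}b .
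\end{equation}

For $Z\in C^\infty(\overline Q)$, let $u_i[Z]$ be the solution of $\Lc_iu=0$ with the same initial and lateral data as $Z$. Then $u_i[Z]-Z$ and $w[Z]:=u_1[Z]-u_2[Z]$ lie in $\W$. Our geometric optics solution is simply
\[
u_2:=u_2[e^{\ld\varphi}a]=e^{\ld\varphi}a+r .
\]
By \eqref{go}, $\rho\,\Lc_2r=-\Lc_2a$, which is bounded in $L^2(Q)$. Thus \eqref{interior} gives
\begin{equation}\label{remainder}
\ld\|\rho r\|+\|\rho\,\dd r\|\le C,\qquad \|P\rho r\|\le C\|P\|_{L^n(Q)} .
\end{equation}

\begin{lemma}\label{data}
The function $w=w[e^{\ld\varphi}a]$ satisfies $\N(w)\le C\ld^{5/2}\delta$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $s\in\R$, split $e^{\ld\varphi}a=Z_s+Y_s$ with $Z_s=\chi(\ld(\varphi-s))e^{\ld\varphi}a$. Since $Y_s$ vanishes on $\{\varphi<s\}$, Corollary~\ref{speed} applies to $u_i[Y_s]-Y_s$ for $i=1,2$. It shows that $w$ and $w[Z_s]$ agree on $\{\varphi<s\}$, together with their traces.

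By the trace theorem, the initial and lateral data of $Z_s$ have norm at most $C\|Z_s\|_{H^2(Q)}\le C\ld^2e^{\ld s}$. The operator $\Lambda_1-\Lambda_2$ maps these data to $(\dd_\nu w[Z_s]|_{\Sigma_0},w[Z_s]|_{\Omega_T})$. Hence
\[
\int_{\Sigma_0\cap\{\varphi<s\}}|\dd_\nu w|^2+\int_{\Omega_T\cap\{\varphi<s\}}|\nabla w|^2\le C\ld^4e^{2\ld s}\delta^2 .
\]
On the slab $\{s-1/\ld\le\varphi<s\}$ we have $\rho\le e^{1-\ld s}$, so this slab contributes at most $C\ld^4\delta^2$ to $\N(w)^2$. At most $C\ld$ such slabs cover $\overline Q$.
\end{proof}

\section{Proof of the main theorem}

Write
\[
\A=\A_2-\A_1,\quad q=q_2-q_1,\quad V=V_{\A_2,q_2}-V_{\A_1,q_1},\quad \Phi=\Phi_2-\Phi_1,\quad m=\|\A\|_{L^\infty(Q)} .
\]
Our convention for the Fourier transform is $\widehat g(\tau,\xi)=\int e^{-i(\tau t+\xi\cdot x)}g(t,x)\,dt\,dx$.

\subsection{Stability estimate for the vector potential}

We first derive one integral estimate, which will serve for both potentials. From it we bound the light ray transform of $\A$, then $\widehat\A$ on a small ball, and finally $\A$ itself.

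\begin{lemma}[Integral estimate]\label{integral}
For $\og\in\Oc$, $\ld\ge1$ and $\Psi(t,x)=\psi(x+t\og)$ with $\psi$ smooth,
\[
\Big|\int_Q(2\ld\,\ell\cdot\A+V)\,e^{-\Phi}\,\Psi\Big|\le C\big(\ld^{1/2}m+\ld^{-1/2}+\ld^{5/2}\delta\big)\|\Psi\|_X .
\]
\end{lemma}

\begin{proof}
We may assume $\|\Psi\|_X=1$, so that $\|b\|_X\le C$. Let $w=w[e^{\ld\varphi}a]$ and $F=\Lc_1w=(\Lc_2-\Lc_1)u_2$. Then
\[
\rho F=(2\ld\,\ell\cdot\A+V)a+2\langle\A,\dd a+\rho\,\dd r\rangle+V\rho r .
\]
By \eqref{remainder}, the middle term has $L^2$ norm at most $Cm$. The last term has $L^2$ norm at most $C$ and $L^1$ norm at most $C/\ld$. Since $ab=e^{-\Phi}\Psi$, it follows that
\begin{equation}\label{source}
\|\rho F\|\le C(\ld m+1),\qquad \Big|\int_QF\rho b-\int_Q(2\ld\,\ell\cdot\A+V)e^{-\Phi}\Psi\Big|\le C(m+\ld^{-1}).
\end{equation}
The formal transpose of $\Lc_1$ is $\Lc_{-\A_1,q_1}$, and $\A_1$ vanishes near $\dd Q$. Green's formula and \eqref{go} therefore give
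\[
\int_QF\rho b=\int_Q\rho w\,\Lc_{-\A_1,q_1}b+\int_{\Omega_T}\rho\big(b\,\dd_tw+\ld bw-w\,\dd_tb\big)-\int_\Sigma\rho b\,\dd_\nu w .
\]
The function $b$ is bounded, and $\|\Lc_{-\A_1,q_1}b\|+\|\dd_tb\|_{L^2(\Omega_T)}\le C$ by the trace theorem. Applying \eqref{interior} to the first integral and \eqref{boundary} to the other two, we obtain
\[
\Big|\int_QF\rho b\Big|\le C\big(\ld^{-1/2}\|\rho F\|+\N(w)\big).
\]
Now use \eqref{source} and Lemma~\ref{data}.
\end{proof}

\begin{lemma}\label{ray}
For all $\og\in\Oc$ and $\xi\in\R^n$ we have $|(1,-\og)\cdot\widehat\A(\og\cdot\xi,\xi)|\le C\delta^{1/8}$.
\end{lemma}

\begin{proof}
Consider the light ray transform $I(y)=\int_\R\ell\cdot\A(t,y-t\og)\,dt$, a real smooth function supported in a ball of fixed radius. Its Fourier transform at $\xi$ is $\ell\cdot\widehat\A(\og\cdot\xi,\xi)$, so it suffices to show that $\|I\|_{L^2(\R^n)}\le C\delta^{1/8}$.

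Choose $\psi=I$. On $Q$ we have $\Psi(t,x)=\int_{-T}^T\ell\cdot\A(t-s,x+s\og)\,ds$, so $\|\Psi\|_X\le C$, just as for $\Phi_i$. Along the ray $t\mapsto(t,y-t\og)$, $0\le t\le T$, the function $\Phi$ has derivative $\ell\cdot\A$ and runs from $0$ to $I(y)$. Since $|I|\le C$,
\[
\int_Q(\ell\cdot\A)\,e^{-\Phi}\Psi=\int_{\R^n}(1-e^{-I})\,I\,dy\ge c\,\|I\|_{L^2(\R^n)}^2 .
\]
Divide the estimate of Lemma~\ref{integral} by $\ld$ and use $m+\|V\|\le C$. This gives $\|I\|_{L^2(\R^n)}^2\le C(\ld^{-1/2}+\ld^{3/2}\delta)$. Take $\ld=\delta^{-1/2}$.
\end{proof}

The next lemma is a local form of the linear algebra in \cite{Sal2,Sen}.

\begin{lemma}\label{ball}
There is a ball $B=B(\zeta_0,r_0)\subset\R^{1+n}$ with $|\zeta_0|=1$ and $0<r_0\le1$, depending only on $\og_0$ and $\epsilon$, such that for every $(\tau,\xi)\in B$:
\begin{enumerate}
\item[(i)] some $\og\in\Oc$ satisfies $\og\cdot\xi=\tau$;
\item[(ii)] $|\widehat\A(\tau,\xi)|\le C\delta^{1/8}$.
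\end{enumerate}
\end{lemma}

\begin{proof}
Take a unit vector $\xi_0\perp\og_0$ and put $\zeta_0=(0,\xi_0)$. The set $\Oc\cap\xi_0^\perp$ is a nonempty open subset of a sphere of dimension $n-2\ge1$, so it lies in no affine hyperplane of $\xi_0^\perp$. It therefore contains $n$ affinely independent points $\og^1,\dots,\og^n$. The vectors $(1,-\og^j)$ are linearly independent and orthogonal to $\zeta_0$. Together with $\zeta_0$ they form a basis of $\R^{1+n}$.

Apply the implicit function theorem to the equation $(\og^j\cos\beta+\xi_0\sin\beta)\cdot\xi=\tau$ at $\beta=0$, $(\tau,\xi)=\zeta_0$, where the $\beta$-derivative equals $1$. For $\zeta=(\tau,\xi)$ near $\zeta_0$ we obtain continuous functions $\og^j(\zeta)\in\Oc$ with $\og^j(\zeta)\cdot\xi=\tau$ and $\og^j(\zeta_0)=\og^j$. This proves (i).

By continuity, the matrix with rows $(1,-\og^1(\zeta)),\dots,(1,-\og^n(\zeta)),\zeta$ has a uniformly bounded inverse on a small ball about $\zeta_0$. Apply this matrix to $\widehat\A(\zeta)$. The first $n$ entries of the result are $O(\delta^{1/8})$ by Lemma~\ref{ray}, and the last is zero because $\dv_{(t,x)}\A=0$. This proves (ii).
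\end{proof}

The passage from $B$ to all frequencies is a classical interpolation argument.

\begin{lemma}\label{continuation}
Let $\|g\|_{C^\gamma(\overline Q)}\le M$, and extend $g$ by zero outside $Q$. If $0<\eta<1$ and $|\widehat g|\le M\eta$ on $B$, then $\|g\|_{L^\infty(Q)}\le CM|\log\eta|^{-\mu}$.
\end{lemma}

\begin{proof}
We may assume $M=1$. Put $d=\sup_Q|(t,x)|$, $N=\lfloor|\log\eta|^{1/2}\rfloor$ and $R=N/(2ed)$. We may also assume $R\ge2$, since otherwise $|\log\eta|\le C$ and the claim is trivial.

For a unit vector $\theta\in\R^{1+n}$, the function $G(z)=\widehat g(\zeta_0+z\theta)$ satisfies $|G^{(k)}|\le|Q|\,d^k$ on $\R$ and $|G|\le\eta$ on $[0,r_0]$. Interpolate $G$ at the nodes $jr_0/N$, $0\le j\le N$. For $0\le z\le R$, Lagrange's formula, with the remainder estimated for the real and imaginary parts, gives
\[
|G(z)|\le\eta\sum_{j=0}^N\frac{(NR/r_0)^N}{j!\,(N-j)!}+2|Q|\frac{(dR)^{N+1}}{(N+1)!}
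\le e^{-N^2}\Big(\frac{2eR}{r_0}\Big)^N+C\,2^{-N}\le C\,2^{-N}.
\]
Here we used $k!\ge(k/e)^k$. Thus $|\widehat g|\le C2^{-N}$ on $B(\zeta_0,R)$. Outside this ball $|\zeta|\ge R/2$, so Plancherel's theorem gives
\[
\|g\|_{H^{-1}(\R^{1+n})}^2\le CR^{n+1}4^{-N}+CR^{-2}\|g\|^2\le CN^{-2}.
\]

Let $y\in Q$ and $0<h\le1$. Since $Q$ is a bounded Lipschitz domain, $Q\cap B(y,h)$ contains a ball of radius $ch$. That ball supports a smooth nonnegative function with integral one and $H^1$ norm at most $Ch^{-(n+3)/2}$. Testing $g$ against it yields
\[
|g(y)|\le Ch^\gamma+Ch^{-(n+3)/2}N^{-1}.
\]
The choice $h=N^{-2/(2\gamma+n+3)}$ gives $|g(y)|\le CN^{-2\mu}\le C|\log\eta|^{-\mu}$.
\end{proof}

By Lemma~\ref{ball}(ii), we can apply Lemma~\ref{continuation} to each component of $\A$ with $\eta=\delta^{1/8}$. The result is $m\le C|\log\delta|^{-\mu}$, which is \eqref{mainA}.

\subsection{Stability estimate for the scalar potential}

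Let $(\tau,\xi)\in B$, and choose $\og$ as in Lemma~\ref{ball}(i). Take $\psi(y)=e^{-i\xi\cdot y}$. Then $\Psi=e^{-i(\tau t+\xi\cdot x)}$ and $\|\Psi\|_X\le C$. Since $V=q+\langle\dd,\A\rangle+\langle\A,\A_1+\A_2\rangle$ and $\A$ has compact support in $Q$, an integration by parts gives
\[
\int_QVe^{-\Phi}\Psi-\widehat q(\tau,\xi)
=\int_Q\Big(q\,(e^{-\Phi}-1)\Psi-\big\langle\A,\dd(e^{-\Phi}\Psi)\big\rangle+\langle\A,\A_1+\A_2\rangle e^{-\Phi}\Psi\Big).
\]
The right side is $O(m)$, because $|\Phi|\le Cm$ on $Q$ and $\|e^{-\Phi}\Psi\|_X\le C$. In Lemma~\ref{integral}, the term containing $2\ld\,\ell\cdot\A$ is $O(\ld m)$. Hence, for every $\ld\ge1$,
\[
|\widehat q(\tau,\xi)|\le C\big(\ld m+\ld^{-1/2}+\ld^{5/2}\delta\big).
\]
Take $\ld=|\log\delta|^{2\mu/3}$ and use \eqref{mainA}. This gives $|\widehat q|\le C|\log\delta|^{-\mu/3}$ on $B$. Lemma~\ref{continuation}, with $\eta=|\log\delta|^{-\mu/3}$, now yields \eqref{mainq} and completes the proof of Theorem~\ref{main}.\hfill$\Box$

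\begin{thebibliography}{99}

\bibitem{BB} M. Bellassoued and I. Ben A\"icha, Stable determination outside a cloaking region of two time-dependent coefficients in an hyperbolic equation from Dirichlet to Neumann map, \emph{J. Math. Anal. Appl.} 449 (2017).

\bibitem{BJY} M. Bellassoued, D. Jellali and M. Yamamoto, Stability estimate for the hyperbolic inverse boundary value problem by local Dirichlet-to-Neumann map, \emph{J. Math. Anal. Appl.} 343 (2008).

\bibitem{BU} A. L. Bukhgeim and G. Uhlmann, Recovering a potential from partial Cauchy data, \emph{Comm. Partial Differential Equations} 27 (2002).

\bibitem{E} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{HW} H. Heck and J.-N. Wang, Stability estimates for the inverse boundary value problem by partial Cauchy data, \emph{Inverse Problems} 22 (2006).

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

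\bibitem{K1} Y. Kian, Stability in the determination of a time-dependent coefficient for wave equations from partial data, \emph{J. Math. Anal. Appl.} 436 (2016); arXiv:1406.5734.

\bibitem{K2} Y. Kian, Recovery of time-dependent damping coefficients and potentials appearing in wave equations from partial data, \emph{SIAM J. Math. Anal.} 48 (2016); arXiv:1603.09600.

\bibitem{KT} Y. Kian and A. Tetlow, H\"older stable recovery of time-dependent electromagnetic potentials appearing in a dynamical anisotropic Schr\"odinger equation, arXiv:1901.09728.

\bibitem{KRS} V. P. Krishnan, Rakesh and S. Senapati, Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients, arXiv:2010.11726.

\bibitem{KV} V. P. Krishnan and M. Vashisth, An inverse problem for the relativistic Schr\"odinger equation with partial boundary data, \emph{Appl. Anal.} 99 (2020); arXiv:1801.04866.

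\bibitem{KKS} N. Kumar, P. Kumar and T. Sarkar, Stability in the determination of the coefficients for coupled relativistic Schr\"odinger system, arXiv:2610.15013.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986).

\bibitem{RaSa} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, \emph{Inverse Problems} 36 (2020).

\bibitem{RaSy} Rakesh and W. W. Symes, Uniqueness for an inverse problem for the wave equation, \emph{Comm. Partial Differential Equations} 13 (1988).

\bibitem{RaSj} A. G. Ramm and J. Sj\"ostrand, An inverse problem of the wave equation, \emph{Math. Z.} 206 (1991).

\bibitem{Sal1} R. Salazar, Determination of time-dependent coefficients for a hyperbolic inverse problem, \emph{Inverse Problems} 29 (2013).

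\bibitem{Sal2} R. Salazar, Stability estimate for the relativistic Schr\"odinger equation with time-dependent vector potentials, \emph{Inverse Problems} 30 (2014); arXiv:1406.4854.

\bibitem{Sen} S. Senapati, Stability estimates for the relativistic Schr\"odinger equation from partial boundary data, \emph{Inverse Problems} 37 (2021); arXiv:2007.02331.

\bibitem{St} P. Stefanov, Uniqueness of the multi-dimensional inverse scattering problem for time dependent potentials, \emph{Math. Z.} 201 (1989).

\bibitem{V} S. Vessella, A continuous dependence result in the analytic continuation problem, \emph{Forum Math.} 11 (1999).

\end{thebibliography}

\end{document}
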